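\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}
\begin{frontmatter}

\title{Scale-free networks with a re-entrant large-world regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Most models of scale-free networks have distances that grow at most logarithmically with the system size. Holme proposed an exception, in which $n$ vertices are sorted by degree and wired in order, each in reverse with probability $p$. Simulations suggested linear distances for $p=0$ and a ``hypersmall world,'' with distances below $\log\log n$, for $p>0$. We map the model onto a shift register and prove that the second regime does not exist. For every degree exponent $\gamma>2$ and every fixed $p\in[0,1]$ the average distance is linear in $n$. For $1/n\ll p\ll(\log n)^{2-\gamma}$ it is asymptotic to $A/p+Bnp^{(\gamma-1)/(\gamma-2)}$, with explicit $A$ and $B$. Its minimum over all choices of $p$ is an explicit multiple of $n^{(\gamma-2)/(2\gamma-3)}$, so the model is never a small world. We also find the size of the giant component in the intermediate regime, and the limit law of the distance at $p=0$.
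\end{abstract}

\end{frontmatter}

\section{Introduction}

Networks with a power-law degree distribution $P(k)\sim k^{-\gamma}$ are usually expected to be small worlds. In uncorrelated random models with $N$ vertices and $2<\gamma<3$, typical distances are of order $\log\log N$~\cite{cl,ch,dmm}. The degrees alone do not force this. The deactivation model~\cite{ke} produces chains with linearly growing diameter~\cite{vaz}, and wiring for extreme degree correlations also gives long chains~\cite{zhao}. The opposite task, wiring given degrees for the shortest distances, remains an active subject~\cite{vr}.

Holme~\cite{holme} proposed a model meant to contain both extremes. His simulations gave a linear average distance $d$ when a parameter $p$ is zero. For $p>0$ he conjectured that $d$ is bounded, or at least grows more slowly than $\log\log N$. Cohen and Havlin~\cite{ch} had already argued that no network with $\gamma>2$ can get below $\log\log N$. This speaks against the conjecture, but does not say what the model does instead. We know of no earlier derivation of its distances for any $p$.

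In this paper we determine them. With $\beta=(\gamma-1)/(\gamma-2)$ and $n\sim N$, we prove that
\[
d\ \text{ is }\ \begin{cases}
\text{of order } n & \text{if } np=O(1),\\
(1+o(1))\,(A/p+Bnp^{\beta}) & \text{if } 1/n\ll p\ll(\log n)^{2-\gamma},\\
n^{1-o(1)} & \text{for all larger } p,\\
\text{of order } n & \text{if } p>0 \text{ is fixed.}
\end{cases}
\]
As $p$ grows, the distance first drops, then passes a polynomial minimum, and finally becomes linear again.

\section{The model}

The model assigns the degrees first and the edges afterwards, by a greedy rule related to that of Havel and Hakimi~\cite{hak}. Let $\gamma>2$ and $p\in[0,1]$, where $p$ may depend on $n$.
\begin{enumerate}
\item Draw $n$ independent integers from $[2,n^{1/(\gamma-1)}]$, with probability proportional to $K^{-\gamma}$.\footnote{The exponent of the cutoff is misprinted as $1/(1-\gamma)$ in Ref.~\cite{holme}.}
\item Sort them as $K_1\le\dots\le K_n$. Vertex $i$ is \emph{saturated} once it has $K_i$ edges.
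\item Independently declare each vertex \emph{reverse} with probability $p$, and \emph{forward} otherwise. The vertices take turns in the order $1,\dots,n$. The \emph{residual} $r_i$ is the number of edges that $i$ lacks at its turn. Among the unsaturated vertices after $i$, a forward vertex is joined to the first $r_i$ and a reverse vertex to the last $r_i$ (or to all, if there are fewer).
\item Complete the remaining degrees by adding leaves.
\end{enumerate}
Let $G$ be the size of the largest component and $d$ the average distance in it. Limits are in probability as $n\to\infty$, and ``whp'' means with probability tending to one. ``$X$ is of order $X'$'' means that $X/X'$ and $X'/X$ are bounded in probability.

\emph{Class} $k$ consists of the $n_k$ vertices with $K_i=k$. Put
\[
Z=\sum_{k\ge2}k^{-\gamma},\qquad \pi_k=k^{-\gamma}/Z,\qquad \alpha=\frac1{(\gamma-1)Z},\qquad t_k=\sum_{l<k}\pi_l,
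\]
and let $k(t)=k$ for $t_k\le t<t_{k+1}$. Then $n_k/n\to\pi_k$. Counting from the other end, we call vertex $n+1-j$ \emph{hub} $j$. Its degree is $D_j$, and $S_j=D_1+\dots+D_j$.

We use two standard facts. Both follow by writing uniform order statistics as normalized sums of exponential variables. First, for each $\epsilon>0$, with probability at least $1-\epsilon$,
\begin{equation}\label{rough}
c\,(n/j)^{1/(\gamma-1)}\le D_j\le C\,(n/j)^{1/(\gamma-1)}\qquad\text{for all }j.
\end{equation}
Second, if $\omega\to\infty$, then uniformly for $\omega\le j\le n/\omega$,
\begin{equation}\label{fine}
D_j\sim(\alpha n/j)^{1/(\gamma-1)},\qquad S_j\sim\beta\alpha n\,(j/\alpha n)^{1/\beta}.
\end{equation}
In every proof we fix $\epsilon$, work on the event (\ref{rough}), and let $\epsilon\to0$ at the end. The positive constants $C,c$ depend only on $\gamma$ and $\epsilon$, and may change from line to line. By (\ref{rough}), $S_j$ is of order $n(j/n)^{1/\beta}$. Also, at most $Cnk^{1-\gamma}$ vertices have degree at least $k$, and their total degree is at most $Cnk^{2-\gamma}$.

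The vertices that receive leaves form a clique, since any two of them would have been joined in step 3. If there are $q$ of them, then $D_q\ge q-1$, so $q\le Cn^{1/\gamma}$. There are therefore at most $S_q\le Cn^{2/\gamma}$ leaves, and $N\sim n$.

\section{Analytical results}

Forward edges are laid at a front that moves up the sorted list, and reverse edges at a front that moves down. We describe the two fronts first, and then treat the ranges of $p$ in turn.

\subsection{Example networks and a shift register}

Until the fronts meet, the residuals and forward edges are those of the \emph{free process}, in which reverse vertices send their edges to an outside reservoir (and $K_i=K_n$ for $i>n$). Put $h_i=i+r_i$.

\begin{lem}\label{mono}
In the free process a forward vertex $i$ is joined to $i+1,\dots,h_i$, and
\begin{equation}\label{hrec}
h_{i+1}=h_i+\mathbf 1\{i\text{ reverse}\}+\#\{\text{forward }f\le i:h_f=i\}+K_{i+1}-K_i .
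\end{equation}
In particular $h_i$ is nondecreasing.
\end{lem}

\begin{pf}
Use induction. At the turn of $i$, a vertex $v\ge i$ has one edge for each forward $f<i$ with $h_f\ge v$. This number does not increase with $v$, and $K_v$ does not decrease. So if $r_i>0$, no later vertex is saturated, which gives the first claim. Subtracting the identities $r_v=K_v-\#\{\text{forward }f<v:h_f\ge v\}$ for $v=i+1$ and $v=i$ gives (\ref{hrec}). \qed
\end{pf}

At the turn of $i$, let $e_v$ count the forward $f<i$ with $h_f=v$, and form the binary word
\[
W_i=0\,1^{e_i}\,0\,1^{e_{i+1}}\cdots0\,1^{e_{h_i}} .
\]
Its zeros stand for the vertices $i,\dots,h_i$, and its length is $K_i+1$. By Lemma~\ref{mono}, $W_{i+1}$ is obtained in three moves:
\begin{itemize}
\item Delete the leading $0$. Append $1$ if $i$ is forward and $0$ if it is reverse.
\item While the word starts with $1$, delete that letter and append $0$.
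\item Append $K_{i+1}-K_i$ zeros.
\end{itemize}
Within class $k$, put $L=k+1$. The words are then windows of a single sequence $(x_z)$ whose zeros are the vertices, and
\[
x_{z+L}=1-x_z,\qquad\text{except that $x_{z+L}=0$ if $z$ is a reverse vertex.}
\]
A forward vertex is joined to the zeros in the next $k$ positions. Without the exceptions this is the classical complemented cycling register~\cite{gol}. For example, the word $000$ generates separate triangles and $010$ generates a path. The word $0100$ generates a chain of copies of $K_4$, each with one edge removed.

Write $z=\lambda+Lq$ with $0\le\lambda\le k$, and call $\lambda$ the \emph{lane} of $z$. The \emph{phase} $y_\lambda=x_z+q \bmod 2$ is flipped by a reverse vertex in lane $\lambda$, and by nothing else. Define a tournament on the lanes: for $\lambda<\lambda'$, lane $\lambda$ beats $\lambda'$ if $y_\lambda=y_{\lambda'}$, and loses otherwise. (The link between such tournaments and this register goes back to Brouwer~\cite{bro}.) Finally, define $m\ge0$ by
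\begin{equation}\label{mdef}
2m+1=\#\{\text{unequal adjacent letters in }W_i\}+\mathbf 1\{W_i\text{ ends in }0\}.
\end{equation}
If all further turns were forward, the sequence would have $2m+1$ runs per $L$ positions. Of the $2^L$ phase vectors, $2\binom{L}{2m+1}$ give the value $m$.

\begin{lem}\label{reg}
The following hold within class $k$.
\begin{enumerate}
\item[(a)] The residual of a vertex is the score of its lane in the current tournament.
\item[(b)] Given the past, the next reverse vertex falls in each lane with probability between $(1-p)^k/L$ and $(1-p)^{-k}/L$, if the class is continued indefinitely.
\item[(c)] Along an interval of forward vertices $m$ is constant. If $m=0$, the interval consists of isolated cliques of size $L$, apart from fewer than $L$ vertices at each end. If $m\ge1$, all residuals are positive, and the distance within the interval between $i<i'$ is
\[
\sigma_{k,m}(i'-i)+O_k(1),\qquad \sigma_{k,m}=\frac{2m+1}{m(k+1)} .
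\]
\end{enumerate}
\end{lem}

\begin{pf}
(a) Suppose $x_z=0$ in lane $\lambda$. The next letter in lane $\lambda'$ is $0$ exactly when $\lambda'>\lambda$ and $y_{\lambda'}=y_\lambda$, or $\lambda'<\lambda$ and $y_{\lambda'}\ne y_\lambda$.

(b) Between reverse vertices, each lane has one zero per $2L$ positions. So successive vertices visit all the lanes cyclically. The probabilities are proportional to $1,1-p,\dots,(1-p)^k$.

(c) If $m=0$, all runs have length $L$. Let $m\ge1$. A zero residual would mean the word $01^k$, which has $m=0$. If vertex $i$ has position $z$, then $z+L$ holds a $1$ and lies $2m+1$ runs later. So $h_i$ is the last vertex of the $m$th run of zeros after the run of $i$. Since $h$ is monotone, iterating it gives shortest paths. Any $2m+1$ consecutive runs of zeros contain $L$ vertices, which gives $\sigma_{k,m}$. \qed
\end{pf}

A \emph{clump} is a component of the graph of forward edges. By Lemma~\ref{mono} it is an interval. If $i$ is not last in its clump, some forward $f\le i$ has $h_f>i$. Then $r_i>0$, and $i$ is either adjacent to $i+1$ (if forward) or shares the neighbor $f$ with it (if reverse). If $i<i'$ lie in one clump and all of $[i,i')$ is forward, then
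\begin{equation}\label{hop}
\dist(i,i')\le3+3(i'-i)/K_i .
\end{equation}
Indeed, only vertices after $i$ reach $v=h_i+1$, so $h_v\ge v+K_i-(v-i-1)$. The three steps $i\to h_i\to v\to h_v$ thus advance by more than $K_i$.

\subsection{The chain of hubs}

An \emph{anchor} is a reverse vertex that creates at least one edge. Every anchor is joined to the current \emph{top}, the unsaturated hub with the smallest hub number. The \emph{rank} of an unsaturated hub is its position among the unsaturated hubs, the top having rank one. A hub is \emph{touched} once it has received a reverse edge. Until the fronts meet, the touched hubs form an initial segment $1,\dots,j$, and during class $k$ at most $k$ of them are unsaturated. We say that there is a \emph{break} at an anchor, \emph{ending at hub $j$}, if all the touched hubs $1,\dots,j$ are saturated after its turn.

\begin{lem}\label{chain}
Let $\rho<\rho'$ be consecutive anchors, before the fronts meet.
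\begin{enumerate}
\item[(a)] If there is no break at $\rho$, the tops of $\rho$ and $\rho'$ are equal or have a common neighbor.
\item[(b)] Suppose there is a break at $\rho$ ending at hub $j$. Then either $\rho'$ is the next reverse vertex and lies in the clump of $\rho$, or the clumps up to that of $\rho$, together with hubs $1,\dots,j$, form a union of components.
\end{enumerate}
\end{lem}

\begin{pf}
(a) A new top has already been touched. The anchor that touched it was also joined to the old top, which was then unsaturated and of smaller rank.

(b) A reverse vertex that is not last in its clump is an anchor. So if $\rho'$ is in the clump of $\rho$, there is no reverse vertex between them. Otherwise the stated set contains no anchor after $\rho$, its hubs are saturated, and no edge leaves it. \qed
\end{pf}

\subsection{Distance scaling with few reverse vertices}

Define a Markov chain by $m_2=0$ and
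\[
m_{k+1}=\begin{cases}m_k&\text{with probability }(2m_k+1)/(k+1),\\ m_k+1&\text{otherwise.}\end{cases}
\]
Let $\kappa$ be the first $k$ with $m_k\ge1$, so that $\Pr(\kappa>k)=2/k!$ for $k\ge2$. Put $\Psi(t)=\int_{t_\kappa}^t\sigma_{k(u),m_{k(u)}}\,du$.

\begin{thm}\label{few}
If $np=O(1)$, then $G$ and $d$ are of order $n$. If $np\to0$, then $(G/n,d/n)$ converges in distribution to
\[
\Bigl(1-t_\kappa,\ \frac1{(1-t_\kappa)^2}\int_{t_\kappa}^1\!\int_{t_\kappa}^1|\Psi(t)-\Psi(t')|\,dt\,dt'\Bigr).
\]
\end{thm}

\begin{pf}
Let $np\to0$. Whp there is no reverse vertex, and before step 4 the network is the free process cut off at $n$. The first word is $000$. At a change of class a zero is appended. By (\ref{mdef}) this leaves $m$ unchanged if the word ends in $0$, and raises it by one otherwise.

In class $k$ the words repeat with period $k+1$. A word ends in $0$ exactly when its first vertex begins a run, which happens $2m+1$ times per period. Given $n_2,\dots,n_{k-1}$, the size $n_k$ is binomial with diverging variance, so it is asymptotically uniform modulo $k+1$. The values of $m$ in successive classes therefore converge in law to the chain $(m_k)$.

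By Lemma~\ref{reg}(c), the classes before $\kappa$ split into cliques. From class $\kappa$ on we have $m\ge1$, so every vertex is adjacent to the next. Distances among the classes up to any fixed $k_0$ are $n$ times the increments of $\Psi$, up to $o(n)$. The later classes and the leaves hold at most $(Ck_0^{1-\gamma}+o(1))n$ vertices, and add at most that much to any distance. Letting $k_0\to\infty$ gives the limit.

Now let $np=O(1)$. For large $k$, with probability at least $1-\epsilon$, no reverse vertex has degree $k$ or more. The same residue argument gives $m\ge1$ in class $k+1$, except with probability $1/(k+1)+o(1)$. So $G$ is of order $n$.

Call a vertex special if it is reverse or has degree above $Q$. The reverse vertices are bounded in number and touch only special vertices. A vertex whose index is more than $Q(R+1)$ from every special vertex therefore has at most $2QR+1$ vertices within distance $R$. Take $Q$ large, and then $R$ a small multiple of $n$. Most vertices of the largest component then have at most $G/2$ vertices within distance $R$, so $d\ge R/4$. \qed
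\end{pf}

Thus the linear scaling seen at $p=0$ is correct, but its slope stays random in the limit. It depends on the class sizes modulo $3,4,5,\dots$

\subsection{Distance scaling with many reverse vertices}

\begin{thm}\label{many}
There is $a=a(\gamma)$ with the following property. If $p\ge(\log n)^{-b}$ for a fixed $b$, then for every $\epsilon>0$ there is $c>0$ such that, for large $n$,
\[
\Pr\bigl(G\ge cp^an\text{ and }d\ge cp^an\bigr)\ge1-\epsilon .
\]
In particular, $G$ and $d$ are of order $n$ for every fixed $p\in(0,1]$.
\end{thm}

\begin{pf}
Call a vertex \emph{active} if it creates an edge in step 3. Activity is decided before the vertex's own coin is used. So successive active vertices are anchors independently with probability $p$. By Chernoff's bound, whp any $2w/p$ consecutive active vertices include at least $w$ anchors, for all $w\ge\sqrt n$. In class 2, an inactive vertex has been saturated by two active ones, with at most one exception. Hence every initial part of class 2 is at least half active, up to one vertex.

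Choose $Q_0=Cp^{-1/(\gamma-2)}$ so that the vertices of degree at least $Q_0$ have total degree at most $\pi_2pn/10$. Every anchor gives an edge to the top. These vertices are therefore saturated during class 2, before the fronts meet.

\emph{A large component.} Consider the first $M$ even numbers $D\ge Q_0$. Let $P_D$ be the parity of the total degree of the vertices of degree above $D$. Any nonempty sum of the $P_D$ is the parity of the number of sample points in a set of odd degrees. That set has a probability $q$ between $(\log n)^{-O(1)}$ and $1/4$, so the bias $(1-2q)^n$ tends to zero. The $P_D$ are thus asymptotically independent and uniform. With probability $1-2^{-M}-o(1)$, one of them is odd.

For that $D$, the sum $S_j$ is odd whenever hub $j$ is in class $D$. The second alternative of Lemma~\ref{chain}(b) is then impossible, since it would give a union of components with odd degree sum $2t+S_j$, where $t$ is the number of vertices in its clumps. So all anchors that touch class $D$ lie in one component, and
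\[
G\ge n_D\ge G_0:=cp^{\gamma/(\gamma-2)}n .
\]

\emph{Slow growth of balls.} Choose $Q=C(n/pG_0)^{1/(\gamma-2)}\ge Q_0$ so that the vertices of degree at least $Q$ have total degree at most $pG_0/64$. Call the period until they are all saturated \emph{early}. It lies in class 2 and produces at most $G_0/16$ edges. All later edges join vertices of degree below $Q$, and there are at most $Q^2$ leaves.

Label each early edge by $0$. Label each later edge of step 3 by the number of anchors between the end of the early period and its creation. We claim that the labels at a vertex $v$ differ by at most $Q^2+1$. This is clear if $K_v\ge Q$ or if $v$ creates all its edges itself. Otherwise, let $i<v$ create the first edge of $v$.
\begin{itemize}
\item If $i$ is forward, fewer than $Q$ vertices of $(i,v]$ were unsaturated at that time. So fewer than $Q$ anchors lie in $(i,v]$.
\item If $i$ is reverse, fewer than $Q$ vertices of $[v,n]$ were unsaturated. After the early period they lack fewer than $Q^2$ edges in all. Each anchor supplies one of these, until $v$ is saturated or has its turn.
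\end{itemize}
This proves the claim.

For $R\ge\sqrt n$, a ball of radius $R$ therefore uses labels in an interval of length $CQ^2R$. These belong to the early edges and to at most $CQ^3R/p$ other edges. For $R=cpG_0/Q^3$, every ball has at most $G_0/2$ vertices, so $d\ge R/2$. Both $G_0/n$ and $R/n$ are constant multiples of powers of $p$. \qed
\end{pf}

\subsection{Existence of a giant component for intermediate $p$}

In this subsection and the next we assume
\begin{equation}\label{range}
np\to\infty,\qquad p\,(\log n)^{\gamma-2}\to0 .
\end{equation}
Put $Y=np^\beta$ and $D_*=p^{-1/(\gamma-2)}$, so that $D_*\gg\log n$. These will be the order of the number of saturated hubs and of their typical degree. Let $\theta_k=1-(k+1)2^{-k}$.

\begin{thm}\label{giant}
Under (\ref{range}), $G/n\to s:=\sum_{k\ge2}\pi_k\theta_k$.
\end{thm}

\begin{pf}
Fix a large $k_0$ and call the classes up to $k_0$ \emph{low}. The constants $C',c'$ and the symbols $O$ and $o$ may depend on $k_0$, but $C$ and $c$ do not. By passing to subsequences, we may assume that $Y$ is bounded or tends to infinity.

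\emph{Step 1: where the fronts meet.} By Markov's inequality we may assume that the reverse vertices have total degree at most $Cnp$. If hubs $1,\dots,j$ are saturated by reverse edges, then $S_j\le Cnp$, so
\begin{equation}\label{sat}
j\le CY,\qquad D_j\ge cD_* .
\end{equation}
If $j$ hubs are touched during class $k$, then $(j-k)D_j\le Cnp$, so $j\le CY+2k$. Let $t^*$ be the largest $t$ with $n-t\ge CY+4K_t$. The fronts do not meet up to turn $t^*$. Since $Y=o(n)$, all low classes precede $t^*$.

\emph{Step 2: stretches.} A \emph{stretch} is the interval $(\rho,\rho']$ between consecutive reverse vertices. A stretch inside one class has a single value of $m$. If $m\ge1$, then $\rho+1$ has an earlier neighbor, since its word is not $0^L$. So both $\rho$ and $\rho'$ are anchors, and the stretch lies in their clump.

Fix a low class $k$. By Lemma~\ref{reg}(b), over any fixed number of stretches the phase vector is within $O(p)$, in total variation, of simple random walk on $\{0,1\}^L$. The time averages of that walk converge to the uniform law from every start. There are $(1+o(1))pn_k\to\infty$ stretches. Cutting them into long blocks shows that the phase vector and the next lane flipped have asymptotically uniform joint frequencies, in every fixed fraction of the class.

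The length of a stretch is geometric and independent of the phases at its start. Chebyshev's inequality therefore lets us replace lengths and squared lengths by $1/p$ and $2/p^2$ in sums over stretches. Let $\delta(v)$ be the distance from $v$ to the nearest anchor. We obtain the following.
\begin{enumerate}
\item[(a)] The reverse vertices of class $k$ have mean residual $k/2+o(1)$, since the mean score in a tournament is $k/2$.
\item[(b)] A fraction $\theta_k+o(1)$ of the class lies in stretches with $m\ge1$, evenly spread along the class. All but $o(n)$ of its other vertices lie in isolated cliques.
\item[(c)] A stretch of length $g$ with $m\ge1$ has $\sum_v\delta(v)=\sigma_{k,m}g^2/4+O(g)$. The total over such stretches is $(1+o(1))n_kA_k/(2p)$, where
\begin{equation}\label{Ak}
A_k=2^{-k}\sum_{m\ge1}\binom{k+1}{2m+1}\sigma_{k,m}=2^{-k}\sum_{m\ge1}\frac1m\binom{k}{2m}.
\end{equation}
\end{enumerate}
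Moreover, from any state, any prescribed residual in $\{0,\dots,k\}$ occurs among the next $k+2$ reverse vertices with probability bounded away from zero: set the phases one at a time, and then choose the lane. Chernoff's bound and a union bound give one more property, with $\ell=\lceil C'\log n\rceil$.
\begin{enumerate}
\item[(d)] Whp, any $\ell$ consecutive reverse vertices of one low class $k$ show each residual $0,\dots,k$ at least $c'\ell$ times.
\end{enumerate}

\emph{Step 3: the hubs are saturated in order.} Put $\omega=\lfloor\min(\log n,\sqrt Y)\rfloor$ if $Y\to\infty$, and $\omega=\lfloor\log n\rfloor$ otherwise. We claim that, during the low classes and for $j\ge\omega$, hub $j+1$ is not saturated until more than $k_0\ell$ reverse vertices after hub $j$. If $Y$ is bounded, these hubs are never touched in the low classes. Otherwise $D_j/D_{j+1}\to1$ by (\ref{fine}), and $D_{j+1}\ge cD_*\gg\ell$ for all the hubs concerned.

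Start at the first edge of hub $j$. While both hubs are unsaturated, hub $j$ gains an edge whenever hub $j+1$ does. It gains one alone whenever the residual equals its rank. This rank never increases and is at most the current class, so rank and class together change fewer than $2k_0$ times.

When the first of the two hubs is saturated, at least $D_{j+1}$ reverse vertices have passed. By (d), hub $j$ then leads by at least $c'(D_{j+1}-2k_0\ell)$ edges. So hub $j+1$ has at most $(1-c'/2)D_{j+1}$ edges, and lacks more than $k_0\ell$. This proves the claim.

Hubs $1,\dots,\omega$ are saturated after at most $S_\omega$ anchors. By (\ref{rough}), these anchors touch at most $J=O(\omega)$ hubs.

\emph{Step 4: whp there is no break in the low classes.} Suppose a break ends at hub $j$. Let $\tau_1$ be the turn at which hubs $1,\dots,j-1$ have all become saturated, and $\tau_2$ the turn at which hub $j$ is saturated. If $\tau_1<\tau_2$, a residual of two between these turns would touch hub $j+1$. If $\tau_2<\tau_1$, a residual equal to the current class would do so, because hub $j$ had rank at most the class and is now saturated. By (d), fewer than $k_0\ell$ reverse vertices lie between $\tau_1$ and $\tau_2$. For $j>J$ this contradicts Step 3.

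For $j\le J$, let $b_j$ be the number of edges hub $j$ would have at turn $\tau_1$ if its degree were unlimited. The break forces $|D_j-b_j|\le k_0\ell$. The number $b_j$ depends only on the coins, on $n_2,\dots,n_{k_0}$, and on $D_1,\dots,D_{j-1}$. It is thus determined by the coins and the sample points other than the one that becomes hub $j$. Summing over the choice of that point and using (\ref{rough}), the probability is at most
\[
n\,(2k_0\ell+1)\,C\,(n/J)^{-\gamma/(\gamma-1)} .
\]
The sum of these bounds over $j\le J=O(\log n)$ tends to zero.

By Lemma~\ref{chain}(a), all low anchors now lie in one component $\mathcal C$. By (b), it contains $(\sum_{k\le k_0}\pi_k\theta_k+o(1))n$ low vertices, and all but $o(n)$ of the other low vertices are in small cliques. At most $(Ck_0^{1-\gamma}+o(1))n$ vertices are not low. So $\mathcal C$ is the largest component, and letting $k_0\to\infty$ completes the proof. \qed
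\end{pf}

\subsection{Parameter dependence of the average distance}

Define
\[
\mu(t)=\frac12\int_0^tk(u)\,du,\qquad H(t)=\alpha\Bigl(\frac{\mu(t)}{\alpha\beta}\Bigr)^{\beta},\qquad \Phi(t)=\int_0^t\frac{2\,dH(u)}{k(u)-1}.
\]
These are bounded on $[0,1)$ because $\gamma>2$. With $A_k$ from (\ref{Ak}), put
\[
A=\frac1s\sum_{k\ge2}\pi_kA_k,\qquad B=\frac1{s^2}\int_0^1\!\!\int_0^1|\Phi(t)-\Phi(t')|\,\theta_{k(t)}\theta_{k(t')}\,dt\,dt' .
\]
Both constants are positive and finite, and depend only on $\gamma$.

\begin{thm}\label{main}
Under (\ref{range}),
\[
d=(1+o(1))\Bigl(\frac Ap+Bnp^{\beta}\Bigr).
\]
\end{thm}

The first term is the distance from the two end points to the chain of hubs. The length $1/p$ is familiar from the Watts--Strogatz model~\cite{nw}. The second term is the distance along the chain.

\begin{pf}
We continue with the notation and events of the previous proof.

\emph{Step 5: distances between low anchors.} We show that, uniformly over low anchors,
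\begin{equation}\label{anch}
\dist(\rho,\rho')=Y|\Phi(\rho/n)-\Phi(\rho'/n)|+o(Y)+O(1).
\end{equation}
For bounded $Y$ this follows from Lemma~\ref{chain}(a) and (\ref{sat}). So let $Y\to\infty$.

The \emph{regular period} runs from the saturation of hubs $1,\dots,\omega$ to the end of class $k_0$. Before it, only $J=o(Y)$ hubs are touched. During it, hubs are saturated one at a time and in order. If the top is hub $j$, the number of reverse edges so far is between $S_{j-1}$ and $S_{j-1}+k_0D_j$. At turn $tn$ this number is $(\mu(t)+o(1))np$, by (a). So (\ref{fine}) gives $j=(H(t)+o(1))Y$.

Let $k_j$ be the class in which hub $j$ is saturated. By Step 3 and (d), all but $O(1)$ of the tops $j$ of the regular period meet an anchor of residual $k_j$. Such an anchor is adjacent to hubs $j$ and $j+k_j-1$. We can therefore move along the chain at a cost of $2/(k_j-1)$ per hub, using Lemma~\ref{chain}(a) at the exceptions. This is the upper bound in (\ref{anch}).

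For the lower bound, let $\rho_j$ be the anchor that saturates hub $j$. Put $w_j=2/(k_j-1)$ if $\rho_j$ is in the regular period and no reverse vertex lies in $(\rho_j,\rho_j+4k_0]$. Put $w_j=0$ otherwise. The second condition fails with conditional probability at most $4k_0p$, hence for only $o(Y)$ hubs. Define
\[
\phi(\text{hub }j)=\sum_{l<j}w_l,\qquad \phi(i)=1+\sum_jw_j\min\Bigl(1,\frac{(i-\rho_j)_+}{4k_0}\Bigr).
\]
The first formula applies to the hubs touched in the low classes, and the second to all other $i\le n$. A leaf takes the value of its neighbor.

The function $\phi$ changes by at most one along every edge:
\begin{itemize}
\item The ramps in the second formula are disjoint and have slope at most $1/(2k_0)$. A forward edge that meets a ramp has length at most $k_0+1$. No reverse vertex lies on a ramp.
\item Let a low anchor $i$ of class $k$ be joined to hub $j$. Then $\phi(\text{hub }j)-(\phi(i)-1)$ is the total weight of the unsaturated hubs of smaller rank. There are at most $k-1$ of them, each of weight at most $2/(k-1)$.
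\item Let $w=\sum_jw_j$. At the end of the low classes, every touched unsaturated hub has $\phi=w$. All other vertices still to have a turn, apart from saturated hubs, have $|\phi-w|\le1$.
\end{itemize}
Since $\phi(\rho)=(\Phi(\rho/n)+o(1))Y$, this proves (\ref{anch}).

\emph{Step 6: typical pairs.} Let $v,v'$ lie in different stretches, each inside a low class and with $m\ge1$. A path from $v$ to $v'$ needs $\delta(v)-O(1)$ steps to come within $k_0$ indices of an end of the stretch of $v$. It is then within $O(1)$ steps of an anchor. The same holds for $v'$. All stretches have length $o(n)$ whp, so (\ref{anch}) gives
\[
\dist(v,v')=\delta(v)+\delta(v')+Y|\Phi(v/n)-\Phi(v'/n)|+o(Y)+O(1).
\]
The upper bound also holds within one stretch, and each $v$ has only $o(n)$ partners there. By (b) and (c), the average over these pairs is $A^{(k_0)}/p+B^{(k_0)}Y+o(1/p+Y)$, where $A^{(k_0)}\to A$ and $B^{(k_0)}\to B$ as $k_0\to\infty$.

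It remains to show that the other vertices of $\mathcal C$ do not affect the average.

\emph{Step 7: a bound for every vertex.} Let $\rho_0$ be the first anchor. Cut the stretches and clumps at $t^*$. Let $g(v)$ be the length of the stretch containing $v$, with $g(v)=g(t^*)$ for $v>t^*$ and for leaves, which count as later than all other vertices. For a break at $\rho\le t^*$, let $g^+(\rho)$ be the gap to the next reverse vertex. We claim that for all $v\in\mathcal C$,
\begin{equation}\label{all}
\dist(v,\rho_0)\le g(v)+C(1+Y)+\sum_{\text{breaks }\rho<v}3g^+(\rho)/K_\rho .
\end{equation}

Suppose first that $v\le t^*$ is an anchor. By (\ref{sat}) there are at most $CY+1$ tops and at most $CY$ breaks. By Lemma~\ref{chain}(b), every break before $v$ is bridged by a clump. So Lemma~\ref{chain}(a) and (\ref{hop}) give the claim, even without the term $g(v)$. Any other vertex in a clump with an anchor is within $g(v)+2$ steps of an anchor at an end of its own stretch. A clump without an anchor is a separate component, unless it is the last clump.

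This leaves the last clump, the set $U=(t^*,n]$, and the leaves. Take a shortest path from such a vertex to the set of anchors in $[1,t^*]$. It has at most $g(t^*)+3$ vertices in $[1,t^*]$. Among its vertices in $U$:
\begin{itemize}
\item at most one is adjacent to an anchor in $[1,t^*]$;
\item at most two carry leaves, since those vertices form a clique;
\item at most three have a forward neighbor in $[1,t^*]$, since all such vertices are adjacent to the last forward vertex there.
\end{itemize}
Each of its other vertices in $U$ has at least $K_{t^*+1}$ neighbors in $U$. No vertex is adjacent to more than three vertices of a shortest path (cf.~\cite{eppt}), so there are at most $3|U|/K_{t^*+1}$ of them. By the definition of $t^*$, this is at most $C(1+Y)$. This proves (\ref{all}).

The low vertices of $\mathcal C$ omitted in Step 6 number $O(1)$ per stretch, plus those in $O(1)$ stretches at class boundaries. No break precedes them, so their total in (\ref{all}) is $o(n/p+nY)$. For the vertices that are not low, the first two terms of (\ref{all}) have expected total at most $(Ck_0^{1-\gamma}+o(1))\,n(1/p+Y)$.

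\emph{Step 8: the cost of breaks.} We prove the same bound for the last term of (\ref{all}). By (\ref{sat}), breaks occur only if $Y\ge c$. In that case the leaves are a fraction at most $Cn^{2/\gamma-1}\le Cp^{1/2}$ of the vertices. Put $k_1=\lfloor p^{-1/(2\gamma-2)}\rfloor$, so that $k_1^{1-\gamma}\sim p^{1/2}$ and $pk_1\to0$.

A break in class $k$ enters (\ref{all}) for a fraction at most $C\min(k,k_1)^{1-\gamma}$ of the vertices. It is a stopping time, so $g^+$ has conditional mean at most $1/p$. Its expected cost per vertex is thus at most
\[
C\min(k,k_1)^{1-\gamma}/(pk).
\]
We divide the breaks into four kinds.

(i) \emph{Breaks in classes above $k_1$.} By (\ref{sat}), successive breaks are at least $cD_*$ reverse vertices apart. Their expected number is therefore at most $1+Cnp^{3/2}/D_*=1+CYp^{1/2}$. Their cost is at most $C(p^{-1/2}+Y)/k_1=o(1/p+Y)$.

(ii) \emph{The first break in each class $k\in(k_0,k_1]$.} These cost at most $C\sum_{k>k_0}k^{-\gamma}/p\le Ck_0^{1-\gamma}/p$.

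Every other break ends at some hub $j$ and follows a break in the same class $k\in(k_0,k_1]$, ending at some hub $j'<j$.

(iii) \emph{Those with $D_{j'+1}>2D_j$.} Since $S_{j'}$ counts all earlier reverse edges, $S_{j'}\ge cnp$. Hence $cY\le j'<j\le CY$. The intervals $(j',j]$ are disjoint, so by (\ref{rough}) there are at most $C$ such breaks. They cost at most $Ck_0^{1-\gamma}/p$.

(iv) \emph{Those with $D_{j'+1}\le2D_j$.} We show that a given $j$ ends such a break with probability at most $C\exp(-cD_*/k_1^2)$. Start at the first edge of hub $j$, and let $u$ be its current rank. We may continue class $k$ indefinitely, as this does not affect the event. Until hub $j$ is saturated, no residual may exceed $u$, and the hub gains an edge exactly when the residual equals $u$. At least $(D_j-1)/2$ of its further edges must arrive while $u=k$, or at least that many while $u<k$. By Lemma~\ref{reg}(b), every lane has probability between $1/(2L)$ and $2/L$.

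While $u=k$ the top does not change, so there are at most $2D_j$ anchors. A tournament has at most one score $k$ and at most one score $0$. So each anchor has residual $k$ with conditional probability at most $2/(k-1)\le1/8$, taking $k_0\ge16$. By Chernoff's bound, the first case has probability at most $Ce^{-cD_j}$.

Now let an anchor $i$ have $r_i=u<k$. By (\ref{hrec}), $r_{i+1}\ge u$, so some lane $\lambda$ has score at least $u$. If that score exceeds $u$, the next reverse vertex has residual above $u$ when it falls in $\lambda$. If the score equals $u$, some lane beats $\lambda$. Flipping that lane and then choosing $\lambda$ gives residual $u+1$. So with conditional probability at least $1/(4L^2)$, one of the next two reverse vertices has residual above $u$. Every third edge of hub $j$ starts a fresh trial of this kind, and all but the last trial must fail. The second case thus has probability at most $(1-1/(4L^2))^{D_j/6-2}$.

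Since $D_j\ge cD_*$, the stated bound follows. Finally, $D_*/k_1^2\ge p^{-1/((\gamma-1)(\gamma-2))}$ and $j\le CY$. So the breaks of kind (iv) have expected cost $o(Y)$.

Now use $\dist(v,v')\le\dist(v,\rho_0)+\dist(v',\rho_0)$ for the pairs omitted in Step 6, and apply Markov's inequality. These pairs contribute at most $Ck_0^{(1-\gamma)/2}(1/p+Y)$ to $d$, except with probability $Ck_0^{(1-\gamma)/2}+o(1)$. Letting $k_0\to\infty$ completes the proof. \qed
\end{pf}

\subsection{The smallest attainable distance}

\begin{cor}\label{min}
For every sequence $p=p_n\in[0,1]$, whp
\[
d\ge(1-o(1))\,C_*\,n^{(\gamma-2)/(2\gamma-3)},\qquad C_*=\Bigl(1+\frac1\beta\Bigr)\bigl(\beta A^\beta B\bigr)^{1/(\beta+1)} .
\]
The bound is attained asymptotically at $p=(A/(\beta Bn))^{1/(\beta+1)}$. For $p=n^{-x}$ with $0\le x\le1$,
\[
\log d/\log n\to\max(x,\,1-\beta x).
\]
\end{cor}

\begin{pf}
Every subsequence has a further subsequence along which $np$ is bounded, or (\ref{range}) holds, or $p\ge(\log n)^{-\gamma}$. In the first and last cases $d=n^{1-o(1)}$, by Theorems~\ref{few} and~\ref{many}. In the middle case, minimize the expression in Theorem~\ref{main}, noting that $1/(\beta+1)=(\gamma-2)/(2\gamma-3)$. The last statement follows from the same three theorems. \qed
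\end{pf}

\section{Summary and conclusions}

We have shown that Holme's model is a large world for every value of its parameter. The linear scaling at $p=0$ is confirmed, and its random slope is identified. The conjectured hypersmall-world phase does not occur. At fixed $p>0$ the distance is again linear, and no dependence of $p$ on $n$ brings it below order $n^{(\gamma-2)/(2\gamma-3)}$. For $\gamma=2.2$, the exponent used in Ref.~\cite{holme}, this minimum is of order $n^{1/7}$.

The results also suggest why the simulations pointed the other way. For small $p$, Theorem~\ref{main} gives a plateau $d\sim A/p$, independent of the system size, throughout $p^{-1}\ll n\ll p^{-\beta-1}$. The chain of hubs only begins to form when the reverse edges can saturate the largest hub, which requires $n$ of order $p^{-\beta}$. For $\gamma=2.2$ and $p=0.01$ this scale is $10^{12}$. Well below it, every anchor is adjacent to the same hub, and the distances look bounded.

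Two refinements remain open. For fixed $p>0$ we have found the order of $d$, but not the law of $d/n$. When $p\to0$ no faster than $(\log n)^{2-\gamma}$, we have determined $G$ and $d$ only up to powers of $\log n$.

\end{document}
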